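# Uniqueness of finite-energy weak solutions for two-phase flow with unequal densities on evolving surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Sales proved that the Navier–Stokes–Cahn–Hilliard system on a prescribed evolving surface has a unique weak solution when the two fluids have equal densities and the mobility is constant. For singular potentials on smooth surfaces we remove both restrictions. We prove existence, uniqueness, smoothing and Hölder dependence on the data for finite-energy weak solutions of the Abels–Garcke–Grün model. The density ratio is arbitrary, the viscosity and mobility are variable, and both the logarithmic and the double obstacle potential are allowed. No energy inequality is assumed. The uniqueness theorem appears to be new even on the flat torus with constant viscosity and mobility.

## 1. Introduction

Let $\Gamma(t)\subset\mathbb R^3$, $0\le t\le T$, be a smoothly evolving closed connected surface of constant area, with unit normal $\nu$ and prescribed normal velocity $V_N$. The Abels–Garcke–Grün model [3] on $\Gamma(t)$ (see [4]), for the velocity $\mathbf v=V_N\nu+\mathbf v_T$ and the phase field $\varphi$, is
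$$
\begin{gathered}
\mathbb P\big(\rho\,\partial^\bullet\mathbf v+(J\cdot\nabla_\Gamma)\mathbf v\big)=-\nabla_\Gamma p+\mathbb P\operatorname{div}_\Gamma(2\eta(\varphi)\mathbb E(\mathbf v))+\mu\nabla_\Gamma\varphi+f,\\
\operatorname{div}_\Gamma\mathbf v=0,\qquad \partial^\bullet\varphi=\operatorname{div}_\Gamma(m(\varphi)\nabla_\Gamma\mu),\qquad \mu=-\Delta_\Gamma\varphi+F'(\varphi),\\
\rho=\bar\rho+\kappa\varphi,\qquad J=-\kappa\, m(\varphi)\nabla_\Gamma\mu .
\end{gathered}\tag{1.1}
$$
Here $\mathbb P$ is the tangential projection, $\partial^\bullet$ is the material derivative, $\mathbb E$ is the rate of strain, and $\bar\rho\pm\kappa>0$ are the densities of the pure fluids. The interface width has been absorbed into the coefficients.

**Previous results.**

* Elliott and Sales [7] proved existence and uniqueness of weak solutions for $\kappa=0$ and $m\equiv1$, with polynomial or logarithmic $F$. They proved continuous dependence on the data when $\eta$ is also constant. The planar uniqueness theorem for $\kappa=0$ is due to Giorgini, Miranville and Temam [9].
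* Abels, Garcke and Poiatti [4] treated $\kappa\ne0$ on evolving surfaces, with $m\equiv1$ and potentials of logarithmic type. They obtained a unique global *strong* solution, separated from $\pm1$, for data with $\mathbf v_0\in H^1$, $\varphi_0\in H^2$ and $\mu_0\in H^1$. They remark that their estimates also give existence of weak solutions.
* In flat domains with $\kappa\neq0$, weak solutions exist by Abels, Depner and Garcke [1]. Global strong well-posedness in two dimensions is due to Giorgini [8] and to Abels, Garcke and Giorgini [2]. Grasselli, Ouyang and Wu [10] recently obtained global strong solutions and *weak–strong* uniqueness with variable mobility.
* For the planar Cahn–Hilliard equation alone with variable mobility, weak solutions are unique by Conti, Galimberti, Gatti and Giorgini [6]. See [10] for the equation with a given velocity.

**What is new.** To my knowledge, all previous uniqueness theorems for finite-energy data for (1.1), or for its flat version, require $\kappa=0$. Theorem 2.2 gives uniqueness and quantitative stability for every density ratio. It also allows variable mobility and the double obstacle potential, for which separation from $\pm1$ is not available.

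We assume that the surface is smooth, whereas [7] assumes $C^3$. We do not treat boundaries. We also do not treat polynomial potentials, which do not keep $\rho$ positive when $\kappa\ne0$.

**Method.** The obstacle is the flux $J$. Monotonicity controls the difference of two phase fields, but it does not control $J_1-J_2$. We show that $J_1-J_2$ is the time derivative of a controlled field, up to a controlled error, and we absorb this derivative into a corrected momentum difference. The resulting differential inequality has a coefficient that need not be integrable at $t=0$. However, the growth it permits from time $s$ onwards is $O(s^{-\epsilon})$ for every $\epsilon>0$, while the quantity being estimated is $O(s^{1/2})$ at time $s$. We conclude as in Nagumo's uniqueness criterion for ordinary differential equations.

Several tools come from earlier work: the mobility-weighted $H^{-1}$ norm [5, 6], the comparison of velocities in a dual norm [9], and the treatment of convection in the estimate for $\nabla\mu$ and the linearisation used in Section 7 [2]. The time discretisation is in the spirit of [1].

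## 2. Setting and main theorem

### Reduction to a fixed surface

Let $H_\Gamma=\operatorname{div}_\Gamma\nu$. Since the area is constant, we can solve $-\Delta_\Gamma\Psi=H_\Gamma V_N$. The field $\mathbf w=V_N\nu+\nabla_\Gamma\Psi$ satisfies $\operatorname{div}_\Gamma\mathbf w=0$, so its flow $\Phi_t:\Sigma=\Gamma(0)\to\Gamma(t)$ preserves area. The pulled-back metrics $g(t)$ therefore have a common area form.

Write $\mathbf v\circ\Phi_t=\partial_t\Phi_t+d\Phi_t(u)$. Let $B$, $A$ and $S$ be the pull-backs of $\mathbb P\nabla_\Gamma\mathbf w$, $\mathbb P\partial_t^2\Phi_t$ and $\mathbb E(\mathbf w)$. Then (1.1) becomes
$$
\begin{gathered}
\rho(\partial_tu+\nabla_uu+2Bu+A)+\nabla_Ju+BJ-\operatorname{div}(2\eta(Eu+S))+\nabla p=\mu\nabla\varphi+f,\\ \operatorname{div}u=0,
\end{gathered}\tag{2.1}
$$
$$
\partial_t\varphi+\operatorname{div}(\varphi u)=\operatorname{div}(m\nabla\mu),\qquad \mu=-\Delta\varphi+\beta+F_2'(\varphi),\qquad\beta\in\partial F_1(\varphi).\tag{2.2}
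$$
Here $F=F_1+F_2$, $\nabla$ is the covariant derivative of $g(t)$, and $Eu$ is the symmetric part of $\nabla u$. The tangential system of [7] has $\mathbb E(\mathbf v_T)$ in place of $\mathbb E(\mathbf v)$, which only changes $S$.

### Assumptions

We study (2.1)–(2.2) under the following hypotheses, which also cover the flat torus.

1. $\Sigma$ is a smooth closed connected oriented surface, and $g(t)$, $t\in[0,T]$, is a smooth family of metrics with a common area form. The fields $A,B,S$ are smooth, $S$ is symmetric, and $f\in L^2(0,T;L^2)$.
2. $\bar\rho>|\kappa|$. The functions $\eta$ and $m$ are positive on $[-1,1]$, $\eta$ is Lipschitz, and $m\in C^2([-1,1])$.
3. $F_2\in C^2([-1,1])$. The function $F_1$ is convex and continuous on $[-1,1]$ and equals $+\infty$ outside.

Moving an affine function into $F_2$, we may assume $F_1\ge F_1(0)=0$. The logarithmic potential has
$$F_1(s)=\tfrac\theta2[(1+s)\log(1+s)+(1-s)\log(1-s)],\qquad\theta>0.$$
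The double obstacle potential has $F_1=0$ on $[-1,1]$.

Integrals without a domain are over $\Sigma$, and $\bar\varphi$ is the mean of $\varphi$. We write $\|\cdot\|_p$ for the $L^p(\Sigma)$ norm and $\|\cdot\|=\|\cdot\|_2$. Inner products are taken in $g(t)$. The divergence of a vector field does not depend on $t$, so neither do the spaces
$$\mathbf H=\{u\in L^2:\operatorname{div}u=0\},\qquad \mathbf V=\mathbf H\cap H^1.$$
Put $G=g^{-1}\partial_tg$, $D=2B-G$ and $M=\rho u+J$. Equation (2.2) gives $\partial_t\rho+\operatorname{div}M=0$, which leads to the conservative weak form below.

We call $(u_0,\varphi_0)$ *admissible* if $u_0\in\mathbf H$, $\varphi_0\in H^1$, $|\varphi_0|\le1$ and $|\bar\varphi_0|<1$.

**Definition 2.1.** Let $u\in L^\infty(0,T;\mathbf H)\cap L^2(0,T;\mathbf V)$. A *CH solution with velocity $u$* is a triple
$$\varphi\in L^\infty(0,T;H^1)\cap H^1(0,T;H^{-1}),\quad\mu\in L^2(0,T;H^1),\quad\beta\in L^2(0,T;L^2)$$
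satisfying (2.2) and $\varphi(0)=\varphi_0$. In particular $|\varphi|\le1$. Together with $u$, it is a *weak solution* if, for every smooth $\zeta\in\mathbf V$ and almost every $t$,
$$
\int\rho u\cdot\zeta\,\Big|_t-\int\rho(\varphi_0)u_0\cdot\zeta=\int_0^t\!\!\int\big(u\cdot\nabla_M\zeta-2\eta\,Eu:E\zeta+\tilde f\cdot\zeta\big),\tag{2.3}
$$
where $\tilde f=f-\varphi\nabla\mu-BJ-\rho(Du+A)+\operatorname{div}(2\eta S)\in L^2(0,T;L^2)$.

**Theorem 2.2.** Let $(u_0,\varphi_0)$ be admissible.

**(a)** A weak solution exists on $[0,T]$, and $u$, $\varphi$, $\nabla\mu$ are unique. For the logarithmic potential $\mu$ is also unique.

**(b)** We have $u\in C([0,T];L^2)$ and $\varphi\in C([0,T];H^1)$. Moreover,
$$
\begin{gathered}
\operatorname*{ess\,sup}_{0<t<T}\big(t\|\mu\|_{H^1}^2+t\|\varphi\|_{W^{2,4}}^2+t^2\|u\|_{H^1}^2\big)<\infty,\\
\int_0^T\Big[t\big(\|\partial_t\varphi\|_{H^1}^2+\|\mu\|_{H^3}^2\big)+t^2\big(\|\partial_tu\|^2+\|u\|_{H^2}^2\big)\Big]dt<\infty .
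\end{gathered}
$$
For the logarithmic potential, $\sup_{[\tau,T]\times\Sigma}|\varphi|<1$ for every $\tau>0$.

**(c)** Let $0<\gamma<1/4$ and $K>0$. There is a constant $C$, depending on $\gamma$, $K$, $(u_0,\varphi_0)$ and the data in the assumptions, with the following property. If $(u_0',\varphi_0')$ is admissible, $\bar\varphi_0'=\bar\varphi_0$ and $\|u_0'\|+\|\varphi_0'\|_{H^1}\le K$, then the corresponding solutions satisfy
$$
\sup_t\|\varphi-\varphi'\|_{H^{-1}}+\|\varphi-\varphi'\|_{L^2(0,T;H^1)}+\|u-u'\|_{L^2(0,T;L^2)}\le C\,d_0^{\gamma},
$$
where $d_0=\|\varphi_0-\varphi_0'\|_{H^{-1}}+\|\rho(\varphi_0)u_0-\rho(\varphi_0')u_0'\|_{\mathbf V'}$.

**Convention on constants.** The constants $c,C$, and those implied by $\lesssim$, may depend on the data in the assumptions, on $1-|\bar\varphi_0|$, and on bounds for the initial data and for the norms in Definition 2.1 of the given functions. They do not depend on $t$ or on the time step.

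## 3. Estimates at a fixed time

We use the inequalities of Poincaré and Korn, elliptic regularity for the Laplace–Beltrami and Hodge Laplacians, and the standard inequalities
$$
\|y\|_4^2\lesssim\|y\|\|y\|_{H^1},\qquad \|y\|_{H^1}^2+\|y\|_\infty^2\lesssim\|y\|\|y\|_{H^2},\qquad\|y\|_p\lesssim\sqrt p\,\|y\|_{H^1}\tag{3.1}
$$
for tensor fields $y$ and $2\le p<\infty$. All of these hold uniformly in $t$.

Set
$$L(t)=4+\log(T/t),\qquad\lambda(t)=(L(t)/t)^{1/2}.$$
Then
$$
\|\vartheta y\|\lesssim t^{1/2}\|\vartheta\|_{H^1}\big(\lambda\|y\|+\|y\|_{H^1}\big).\tag{3.2}
$$
Indeed, Hölder's inequality with $p=L(t)$ and (3.1) give
$$\|\vartheta y\|\lesssim\sqrt p\,\|\vartheta\|_{H^1}\|y\|^{1-2/p}\|y\|_{H^1}^{2/p}\le\sqrt p\;t^{-2/p}\|\vartheta\|_{H^1}(\|y\|+t\|y\|_{H^1}),$$
and we have $t^{-2/p}\lesssim1$ and $t\sqrt p\lesssim t^{1/2}$.

**Lemma 3.1.** Let $\chi\in H^1$. A function $\varphi$ minimises
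$$\mathcal J(\phi)=\int\big(\tfrac12|\nabla\phi|^2+F_1(\phi)-\chi\phi\big)$$
over $H^1$ if and only if $-\Delta\varphi+\beta=\chi$ for some $\beta\in L^2$ with $\beta\in\partial F_1(\varphi)$ a.e. In that case, for $2\le p<\infty$ and $v\in\mathbf V$,
$$
\begin{gathered}
\|\Delta\varphi\|^2\le\|\nabla\chi\|\|\nabla\varphi\|,\qquad\|\beta\|_p\le\|\chi+\varphi\|_p,\\
(1-|\bar\varphi|)\,|\bar\chi|\lesssim1+\|\nabla\chi\|,\qquad\int\beta\,v\cdot\nabla\varphi=0 .
\end{gathered}
$$

*Proof.* The equation implies minimality by convexity. Conversely, let $\varphi$ be a minimiser. Let $\beta_\epsilon$ be the Yosida approximation of $\partial F_1$, and solve the monotone problem
$$\phi_\epsilon-\Delta\phi_\epsilon+\beta_\epsilon(\phi_\epsilon)=\chi+\varphi.$$
Testing with $|\beta_\epsilon(\phi_\epsilon)|^{p-2}\beta_\epsilon(\phi_\epsilon)$ and with $-\Delta\phi_\epsilon$ gives
$$\|\beta_\epsilon(\phi_\epsilon)\|_p\le\|\chi+\varphi\|_p,\qquad\|\nabla\phi_\epsilon\|^2+\|\Delta\phi_\epsilon\|^2\le\int\nabla(\chi+\varphi)\cdot\nabla\phi_\epsilon .$$
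A subsequence of $\phi_\epsilon$ converges strongly in $H^1$, and by maximal monotonicity the limit solves the corresponding inclusion. It therefore minimises the strictly convex functional $\mathcal J+\frac12\|\cdot-\varphi\|^2$, and so equals $\varphi$. This proves the equation and the first two bounds.

The subgradient inequality at $\pm1$ gives $|\beta|\le\beta\varphi+C$. Hence $(1-|\bar\varphi|)|\beta|\le\beta(\varphi-\bar\varphi)+C$. The third bound follows from $\int\chi=\int\beta$ and
$$\int\beta(\varphi-\bar\varphi)\le\int\chi(\varphi-\bar\varphi)\lesssim\|\nabla\chi\|.$$

Finally, a smooth $v\in\mathbf V$ has an area-preserving flow $\Theta_s$, so
$$0=\int \big(F_1(\varphi\circ\Theta_s)-F_1(\varphi)\big)\ge\int\beta(\varphi\circ\Theta_s-\varphi).$$
Divide by $s$, let $s\to0^\pm$, and use density. ∎

For a CH solution put $N=1+\|\nabla\mu\|\in L^2(0,T)$. The mean of $\varphi$ is conserved. Lemma 3.1 with $\chi=\mu-F_2'(\varphi)$ gives, for almost every $t$,
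$$
\|\varphi\|_{H^2}^2+\|\nabla\varphi\|_4^4+\|\varphi\|_{W^{2,4}}+\|\beta\|_4+\|\mu\|_{H^1}\lesssim N.\tag{3.3}
$$
Also $\|\partial_t\varphi\|_{H^{-1}}\lesssim N$ and $\|\tilde f\|\lesssim\|f\|+N$. The last assertion of the lemma gives
$$
-\int\varphi\nabla\mu\cdot\zeta=\int\mu\nabla\varphi\cdot\zeta=\int\nabla\varphi\otimes\nabla\varphi:\nabla\zeta\qquad(\zeta\in\mathbf V).\tag{3.4}
$$

Define the form
$$\mathfrak a(\psi,\zeta)=\int\big(2\eta(\varphi)E\psi:E\zeta+\psi\cdot\zeta\big).$$
By Korn's inequality, $\mathfrak a(\psi,\psi)$ is uniformly comparable to $\|\psi\|_{H^1}^2$.

**Lemma 3.2.** Let $\varphi\in W^{2,4}$ satisfy $|\varphi|\le1$, $\|\varphi\|_{H^1}\lesssim1$ and $\|\varphi\|_{H^2}^2\lesssim N$, where $N\ge1$. Let $\alpha=\alpha(\varphi)$ be a fixed positive $C^2$ function of $\varphi$. The following estimates hold whenever their right sides are finite.

(i) For tensor fields $y$,
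$$\|\alpha y\|_{H^1}\lesssim\|y\|_{H^1}+N^{1/2}\|y\|,\qquad\|\alpha y\|_{H^2}+\|\nabla\varphi\otimes y\|_{H^1}\lesssim\|y\|_{H^2}+N\|y\|.$$

(ii) If $q\in H^1$ and $\operatorname{div}(\alpha\nabla q)=r$, then
$$\|\nabla q\|_{H^1}\lesssim\|r\|+N^{1/2}\|\nabla q\|,\qquad\|\nabla q\|_{H^2}\lesssim\|\nabla r\|+N\|\nabla q\|.$$

(iii) For a vector field $y\in H^1$, let $\Pi y=y-\rho^{-1}\nabla q$, where $\operatorname{div}(\rho^{-1}\nabla q)=\operatorname{div}y$. Then $\Pi y\in\mathbf V$, and $\int\rho w\cdot\Pi y=\int\rho w\cdot y$ for all $w\in\mathbf H$. Moreover,
$$\|\Pi y\|\lesssim\|y\|,\qquad\|y-\Pi y\|_{H^1}\lesssim\|\operatorname{div}y\|+N^{1/2}\|y\|.$$

(iv) If $\psi\in\mathbf V$ and $\mathfrak a(\psi,\zeta)=\int n\cdot\zeta$ for all $\zeta\in\mathbf V$, then
$$\|\psi\|_{H^2}\lesssim\|n\|+N^{1/2}\|\psi\|_{H^1}.$$

*Proof.* We have $\|\nabla\alpha\|_4\lesssim N^{1/4}$ and $\|\nabla^2\alpha\|\lesssim N^{1/2}$, and the same bounds hold for $\varphi$. By (3.1),
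$$
\begin{gathered}
N^{1/4}\|y\|_4\le\epsilon\|y\|_{H^1}+C_\epsilon N^{1/2}\|y\|,\\
N^{1/4}\|\nabla y\|_4+N^{1/2}\|y\|_\infty\le\epsilon\|y\|_{H^2}+C_\epsilon N\|y\|.
\end{gathered}\tag{3.5}
$$
The product rule now gives (i).

For (ii), $\alpha\in C^1$ implies $q\in H^2$. The identity $\alpha\Delta q=r-\nabla\alpha\cdot\nabla q$ then gives $q\in H^3$ if $r\in H^1$. Take $L^2$ norms in this identity and in its gradient, and absorb terms using (3.5) with $y=\nabla q$.

Part (iii) follows from $\|\nabla q\|\lesssim\|y\|$, (i) and (ii).

For (iv), use Galerkin approximations $\psi_j$ built from divergence-free eigenfields of the Hodge Laplacian $\Delta_H\ge0$. On divergence-free fields, $-\operatorname{div}(2E\psi)=\Delta_H\psi-2\operatorname{Ric}\psi$. Testing with $\Delta_H\psi_j$ therefore gives
$$\|\Delta_H\psi_j\|\lesssim\|n\|+\|\psi_j\|+N^{1/4}\|\nabla\psi_j\|_4.$$
Absorb the last term using the first line of (3.5), and use $\psi_j\to\psi$ in $\mathbf V$. ∎

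## 4. Existence

### 4.1 A scheme for the Cahn–Hilliard equation

Let $h=T/n$ and $t_k=kh$. At step $k$ all operations use the metric $g(t_k)$, and $m^k=m(\varphi^k)$, with the same convention for $\rho$ and $\eta$. Let $\varphi^0=e^{h\Delta_{g(0)}}\varphi_0$. Given $\varphi^{k-1}$ and $v^k\in\mathbf V$, put $d^k=(\varphi^k-\varphi^{k-1})/h$ and solve
$$
\begin{gathered}
d^k+v^k\cdot\nabla\varphi^{k-1}=\operatorname{div}(m^{k-1}\nabla\mu^k),\\
\mu^k=-\Delta\varphi^k+\beta^k+F_2'(\varphi^{k-1}),\qquad\beta^k\in\partial F_1(\varphi^k).
\end{gathered}\tag{4.1}
$$

To do so, for $\phi\in H^1$ with mean $\bar\varphi_0$ let $q_\phi$ be the mean-zero solution of
$$\operatorname{div}(m^{k-1}\nabla q_\phi)=\phi-\varphi^{k-1}+hv^k\cdot\nabla\varphi^{k-1}.$$
Let $\varphi^k$ minimise, among such $\phi$, the coercive convex functional
$$\int\Big(\frac{m^{k-1}}{2h}|\nabla q_\phi|^2+\frac12|\nabla\phi|^2+F_1(\phi)+F_2'(\varphi^{k-1})\phi\Big) .$$
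Then $\varphi^k$ minimises $\mathcal J$, with $\chi=q_{\varphi^k}/h-F_2'(\varphi^{k-1})$, under the mean constraint. As a function of the prescribed mean, the constrained minimum of $\mathcal J$ is finite and convex on $[-1,1]$. It thus has a subgradient at $\bar\varphi_0$. After a constant is added to $\chi$, the function $\varphi^k$ is therefore an unconstrained minimiser, and Lemma 3.1 gives (4.1). Inductively $\varphi^k\in W^{2,4}$ and $\mu^k\in H^2$.

Let $e_k=\int(\frac12|\nabla\varphi^k|^2+F_1(\varphi^k))$ and $N_k=1+\|\nabla\mu^k\|$. Test the first equation of (4.1) with $h\mu^k$. Use convexity, $|\varphi^{k-1}|\le1$, $g(t_k)-g(t_{k-1})=O(h)$, and
$$\Big|\int F_2'(\varphi^{k-1})d^k\Big|\lesssim(\|\nabla\mu^k\|+\|v^k\|)\|\nabla\varphi^{k-1}\|.$$
This gives
$$
e_k-e_{k-1}+ch\|\nabla\mu^k\|^2\le Ch(e_{k-1}+\|v^k\|^2).\tag{4.2}
$$

Suppose the $v^k$ are bounded in $L^2$. Then $\max e_k+h\sum N_k^2\lesssim1$ and $\|d^k\|_{H^{-1}}\lesssim N_k$. Also (3.3) holds at each step $k\ge1$, with $N_k$ in place of $N$.

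Suppose further that the piecewise constant interpolants of $v^k$ converge to $u$ in $L^2(0,T;L^2)$. By the Aubin–Lions–Simon lemma, along a subsequence the interpolants of $\varphi^k$ and $\varphi^{k-1}$ converge in $L^\infty(0,T;L^2)$ to a common limit. Those of $\mu^k$ and $\beta^k$ converge weakly. The inclusion passes to the limit by maximal monotonicity, so the limit is a CH solution with velocity $u$.

### 4.2 Smoothing

**Proposition 4.1.** For every $u\in L^\infty(0,T;\mathbf H)\cap L^2(0,T;\mathbf V)$ there is a CH solution with velocity $u$ such that
$$
\operatorname*{ess\,sup}_t\,tN^2+\int_0^Tt\big(\|\partial_t\varphi\|_{H^1}^2+\|\nabla\mu\|_{H^2}^2\big)dt\lesssim1.\tag{4.3}
$$

*Proof.* Let $v^k$ be the average of $u$ over $(t_{k-1},t_k)$. Then $h\sum\|v^k\|_{H^1}^2\lesssim1$, and $\max_k h\|v^k\|_{H^1}^2\to0$ as $h\to0$. Put
$$y^k=d^k+v^k\cdot\nabla\varphi^{k-1},\qquad P_k=1+\int m^{k-1}|\nabla\mu^k|^2.$$
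For $k\ge2$ put $Q_k=\|\nabla d^k\|+\|v^k\|_{H^1}N_{k-1}$.

By (3.3), $\|\nabla y^k\|\lesssim Q_k$. Interpolation between $H^{-1}$ and $H^1$ gives $\|d^k\|^2+\|y^k\|^2\lesssim N_kQ_k$. Lemma 3.2(ii) gives $\|\nabla\mu^k\|_{H^1}\lesssim(N_kQ_k)^{1/2}+N_{k-1}^{1/2}N_k$. Therefore
$$
\int|d^k||\nabla\mu^k|^2\lesssim N_k^2Q_k+N_k^{5/2}N_{k-1}^{1/2}Q_k^{1/2}\le\epsilon Q_k^2+C_\epsilon(N_k^4+N_{k-1}^4).\tag{4.4}
$$

For $k\ge3$, testing (4.1) with $\mu^k-\mu^{k-1}$ gives
$$\tfrac12(P_k-P_{k-1})+\int y^k(\mu^k-\mu^{k-1})\le Ch\int(1+|d^{k-1}|)|\nabla\mu^{k-1}|^2 .$$
By monotonicity, $\int d^k(\beta^k-\beta^{k-1})\ge0$. The last assertion of Lemma 3.1, at steps $k-1$ and $k$, gives
$$\int v^k\cdot\nabla\varphi^{k-1}(\beta^k-\beta^{k-1})=-h\int\beta^k\,v^k\cdot\nabla d^k .$$
The changes of the metric and of $F_2'$ contribute at most $ChQ_k(1+\|d^{k-1}\|)$. Hence
$$
\begin{aligned}
\int y^k(\mu^k-\mu^{k-1})\ge{}& h\|\nabla d^k\|^2-Ch\|v^k\|_{H^1}(N_k+N_{k-1})\|\nabla d^k\|\\&-ChQ_k(1+\|d^{k-1}\|).
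\end{aligned}
$$
Using (4.4) at step $k-1$ and Young's inequality, we obtain
$$P_k-P_{k-1}+h\|\nabla d^k\|^2\le\tfrac h2\|\nabla d^{k-1}\|^2+Ch\|v^k\|_{H^1}^2P_k+c_k(P_{k-1}+P_{k-2}).$$
Here $c_k=Ch(\|v^k\|_{H^1}^2+\|v^{k-1}\|_{H^1}^2+P_{k-1}+P_{k-2})$, so $\sum c_k\lesssim1$.

Multiply by $t_k$ and sum. We have $t_k\le\frac32t_{k-1}$ and $t_k\le3t_{k-2}$. We also have $t_1P_1+t_2P_2\lesssim h\sum P_j\lesssim1$ and $h^2\|\nabla d^2\|^2\lesssim1$. With $W_k=\max_{j\le k}t_jP_j$ it follows that
$$t_kP_k+\frac h4\sum_{j=3}^kt_j\|\nabla d^j\|^2\le C+C\sum_{j=3}^k\big(c_jW_{j-1}+h\|v^j\|_{H^1}^2W_j\big).$$
For small $h$, the discrete Gronwall lemma bounds the left side uniformly. Letting $h\to0$ gives the bounds on $N$ and $\partial_t\varphi$. Finally, Lemma 3.2(ii) and (3.3) give
$$\|\nabla\mu\|_{H^2}\lesssim\|\nabla\partial_t\varphi\|+(\|u\|_{H^1}+N)N,$$
which proves the remaining bound. ∎

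### 4.3 The coupled system

Choose $u^0\in\mathbf V$ with $u^0\to u_0$ in $L^2$ as $h\to0$. At step $k$, first solve (4.1) with $v^k=u^{k-1}$. Put
$$J^k=-\kappa m^{k-1}\nabla\mu^k,\qquad M^k=\rho^{k-1}u^{k-1}+J^k\in L^4,$$
so that $\rho^k-\rho^{k-1}+h\operatorname{div}M^k=0$. Let $f^k$ be the average of $f$ over $(t_{k-1},t_k)$. Write $\ell^k(\zeta)=\int\rho^ku^k\cdot\zeta$, in the metric $g(t_k)$. Then find $u^k\in\mathbf V$ such that, for all $\zeta\in\mathbf V$,
$$
\begin{aligned}
\frac{\ell^k(\zeta)-\ell^{k-1}(\zeta)}h={}&\int\big( u^k\cdot\nabla_{M^k}\zeta-2\eta^k(Eu^k+S):E\zeta\big)\\&+\int\big(f^k-\varphi^k\nabla\mu^k-BJ^k-\rho^k(Du^{k-1}+A)\big)\cdot\zeta .
\end{aligned}\tag{4.5}
$$
For $w\in\mathbf V$ we have
$$\int\rho^k|w|^2-h\int w\cdot\nabla_{M^k}w=\tfrac12\int(\rho^k+\rho^{k-1})|w|^2,$$
so the Lax–Milgram lemma applies.

Testing with $hu^k$ and writing $\mathcal K_k=\frac12\int\rho^k|u^k|^2$, we get
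$$
\begin{aligned}
&\mathcal K_k-\mathcal K_{k-1}+c\|u^k-u^{k-1}\|^2+ch\|Eu^k\|^2\\&\qquad\le Ch+Ch\big(\|f^k\|+\|\nabla\mu^k\|+\|u^{k-1}\|+\|u^k\|\big)\|u^k\|.
\end{aligned}\tag{4.6}
$$
Add (4.2) and apply the inequalities of Young, Korn and Gronwall. For small $h$ this gives
$$\max_k(e_k+\|u^k\|^2)+h\sum_{k\ge1}(N_k^2+\|u^k\|_{H^1}^2)+\sum_{k\ge1}\|u^k-u^{k-1}\|^2\lesssim1 .$$

The $\ell^k$ are bounded in $\mathbf H'$, which embeds compactly in $\mathbf V'$. By (4.5), their difference quotients are bounded in $L^2(0,T;(\mathbf V\cap H^3)')$. Denote piecewise constant interpolants by a subscript $h$. Along a subsequence, $\varphi_h\to\varphi$ in $L^\infty(0,T;L^2)$, $u_h\rightharpoonup u$ in $L^2(0,T;\mathbf V)$, and $\ell_h\to\int\rho u\cdot(\,\cdot\,)$ in $L^\infty(0,T;\mathbf V')$. Consequently
$$\int_0^T\!\!\int\rho_h|u_h-u|^2=\int_0^T\Big(\ell_h(u_h)-2\ell_h(u)+\int\rho_h|u|^2\Big)dt\to0 .$$
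Thus $u_h$ and its shift by one step converge to $u$ in $L^2(0,T;L^2)$, and $M_h\rightharpoonup M$ in that space.

Summing (4.5) and passing to the limit gives (2.3), and Section 4.1 gives (2.2). This proves existence, with the norms in Definition 2.1 bounded in terms of the data.

## 5. Comparison of phase fields

Call a CH solution *regular* if it satisfies (4.3). For such a solution put
$$a(t)=1+\|f\|+\|u\|_{H^1}+N+t^{1/2}\big(\|\partial_t\varphi\|_{H^1}+\|\nabla\mu\|_{H^2}\big).$$
By (4.3) and interpolation,
$$
\|a\|_{L^2(0,T)}\lesssim1,\qquad N\lesssim t^{-1/2},\qquad N+\|\nabla\mu\|_\infty^2+\|\partial_t\varphi\|^2\lesssim a/t .\tag{5.1}
$$
From now on $I=[\tau,T]$ with $\tau>0$. A regular solution has $\varphi\in L^\infty(I;W^{2,4})\cap H^1(I;H^1)$. In particular, $\varphi$ is continuous on $I\times\Sigma$ and $\nabla\varphi$ is bounded there.

**A differentiation rule.** Let $\varphi$ be regular. Let $\mathfrak b_t$ be either the form $\int m(\varphi)\nabla y\cdot\nabla \tilde y$ on mean-zero $H^1$ functions, or the form $\mathfrak a$ on $\mathbf V$. Suppose that $\mathfrak b_t(y(t),\cdot)=\ell(t)$, where $\ell$ is absolutely continuous on $I$ with values in the dual space, and that $y\in L^\infty(I;H^2)$. Subtracting the equations at two times gives
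$$\|y(t)-y(s)\|_{H^1}\lesssim\|\ell(t)-\ell(s)\|_{*}+\big(|t-s|+\|\varphi(t)-\varphi(s)\|_4\big)\|y\|_{L^\infty(I;H^2)},$$
where $\|\cdot\|_*$ is the dual norm. So $y$ is absolutely continuous in $H^1$, and differentiating the equation yields
$$
\frac d{dt}\mathfrak b_t(y,y)=2\ell'(y)-(\partial_t\mathfrak b_t)(y,y).\tag{5.2}
$$

Now consider two CH solutions with velocities $u_1,u_2$ and equal means, the first of which is regular. Write $\delta$ for differences, so that $\delta\varphi=\varphi_1-\varphi_2$, and put $N=N_1+N_2$. Let $z$ be the mean-zero solution of $-\operatorname{div}(m_1\nabla z)=\delta\varphi$, and set
$$\Xi=m_1\nabla z,\qquad X=\int m_1|\nabla z|^2,\qquad Z=\|\nabla\delta\varphi\|^2+N^2X .$$
Then $X$ is comparable to $\|\delta\varphi\|_{H^{-1}}^2$. Lemma 3.2 and interpolation give
$$
\begin{gathered}
\|\delta\varphi\|_{H^1}+\|\nabla z\|_{H^2}+\|\Xi\|_{H^2}\lesssim Z^{1/2},\\
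\|\delta\varphi\|+\|\nabla z\|_{H^1}+\|\nabla z\|_\infty+\|\Xi\|_\infty\lesssim(XZ)^{1/4}.
\end{gathered}\tag{5.3}
$$

**Proposition 5.1.** For almost every $t$,
$$
X'+Z\le CN^2X+C\|\delta u\|X^{1/2}.\tag{5.4}
$$
Consequently,
$$
X(t)^{1/2}\lesssim\|\delta\varphi(0)\|_{H^{-1}}+\int_0^t\|\delta u\|\,ds,\tag{5.5}
$$
and every CH solution is regular.

*Proof.* By (5.2) and (2.2),
$$X'+2\int\delta\mu\,\delta\varphi=2\int(\varphi_1\delta u+\delta\varphi\,u_2-\delta m\nabla\mu_2)\cdot\nabla z-\int m'(\varphi_1)\partial_t\varphi_1|\nabla z|^2+O(X).$$
Monotonicity gives $\int\delta\mu\,\delta\varphi\ge\|\nabla\delta\varphi\|^2-C\|\delta\varphi\|^2$. The terms containing $u_2$ and $\mu_2$ are bounded by $CN\|\delta\varphi\|\|\nabla z\|_\infty$. The term containing $\partial_t\varphi_1$ is bounded by
$$\|\partial_t\varphi_1\|_{H^{-1}}\big\|m'(\varphi_1)|\nabla z|^2\big\|_{H^1}\lesssim N\big(\|\nabla z\|_\infty^2+\|\nabla z\|_\infty\|\nabla z\|_{H^1}\big).$$
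By (5.3), all these errors are at most $CN(XZ)^{1/2}$. Young's inequality gives (5.4). Gronwall's lemma on $[\tau,t]$, followed by $\tau\to0$, gives (5.5).

Finally, compare an arbitrary CH solution with the one from Proposition 4.1 that has the same velocity and initial value. By (5.5) the phase fields agree. By (2.2) the gradients of the chemical potentials then agree too. ∎

## 6. The linear momentum equation in a dual norm

**Proposition 6.1.** Let $\rho,\eta,J,a$ be associated with a CH solution. Let $w\in L^\infty(I;\mathbf H)\cap L^2(I;\mathbf V)$ and $\xi\in L^\infty(I;L^2)$. Suppose that the functional $\ell(\zeta)=\int(\rho w+\xi)\cdot\zeta$ is absolutely continuous on $I$ with values in $\mathbf V'$, and that
$$\ell'(\zeta)=\int w\cdot\nabla_J\zeta-\int2\eta\,Ew:E\zeta+\mathcal G(\zeta)\qquad(\zeta\in\mathbf V).$$
Define $\psi\in\mathbf V$ by $\mathfrak a(\psi,\cdot)=\ell$, and put $Y=\mathfrak a(\psi,\psi)$. Then $Y$ is comparable to $\|\ell\|_{\mathbf V'}^2$, and
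$$
\begin{aligned}
Y'+c\big(\|w\|^2+\|\psi\|_{H^2}^2\big)\le{}& C(a^2+a\lambda)Y+C\|\xi\|^2\\&+C\|\xi\|\|J\|_\infty Y^{1/2}+2\mathcal G(\psi).
\end{aligned}\tag{6.1}
$$
The constants do not depend on $I$.

*Proof.* The comparability follows from coercivity of $\mathfrak a$. Lemma 3.2(iv) gives
$$
\|\psi\|_{H^2}^2\lesssim\|w\|^2+\|\xi\|^2+NY,\tag{6.2}
$$
so (5.2) applies.

Put $b=J/\rho$ and $\vartheta=|\nabla b|+|b||\nabla\varphi|+|\partial_t\varphi|$. By Lemma 3.2(i), (3.5) and (5.1),
$$\|\vartheta\|_{H^1}+N^{1/2}\|b\|_\infty\lesssim\|\nabla\mu\|_{H^2}+N^2+\|\partial_t\varphi\|_{H^1}\lesssim a\,t^{-1/2}.$$
Hence (3.2) gives
$$
\Lambda:=\|\vartheta\nabla\psi\|+N^{1/2}\|b\|_\infty Y^{1/2}\lesssim a\big(\lambda Y^{1/2}+\|\psi\|_{H^2}\big).\tag{6.3}
$$

*The time derivative of the form.* Since $\eta$ is Lipschitz, $|(\partial_t\mathfrak a)(\psi,\psi)|\lesssim\Lambda Y^{1/2}+Y$.

*The viscous term.* Since $w\in\mathbf V$,
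$$\int2\eta\,Ew:E\psi=\mathfrak a(\psi,w)-\int\psi\cdot w=\int\rho|w|^2+\int(\xi-\psi)\cdot w .$$

*The transport term.* Let $\zeta=\Pi\nabla_b\psi\in\mathbf V$. By Lemma 3.2(iii),
$$\int w\cdot\nabla_J\psi=\int\rho w\cdot\zeta=\mathfrak a(\psi,\zeta)-\int\xi\cdot\zeta,\qquad\|\zeta\|\lesssim\|J\|_\infty Y^{1/2}.$$
Commuting covariant derivatives and using $\operatorname{div}\psi=0$, we have pointwise
$$|\operatorname{div}\nabla_b\psi|+|E(\nabla_b\psi)-\nabla_bE\psi|\lesssim|\nabla b||\nabla\psi|+|b||\psi| .$$
The bound on the divergence and Lemma 3.2(iii) give $\|\zeta-\nabla_b\psi\|_{H^1}\lesssim\Lambda$. The bound on the commutator and the identity
$$\int2\eta\,E\psi:\nabla_bE\psi=-\int\operatorname{div}(\eta b)|E\psi|^2$$
give $|\mathfrak a(\psi,\nabla_b\psi)|\lesssim\Lambda Y^{1/2}$. Thus $|\mathfrak a(\psi,\zeta)|\lesssim\Lambda Y^{1/2}$.

Inserting these three estimates in (5.2), we find
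$$Y'+2\int\rho|w|^2\le C\Lambda Y^{1/2}+CY+C(\|\xi\|+Y^{1/2})\|w\|+C\|\xi\|\|J\|_\infty Y^{1/2}+2\mathcal G(\psi).$$
Now (6.2), (6.3) and Young's inequality give (6.1). ∎

## 7. Smoothing of the velocity

**Proposition 7.1.** Every weak solution satisfies
$$
\sup_{t>0}t^2\|u\|_{H^1}^2+\int_0^Tt^2\big(\|\partial_tu\|^2+\|u\|_{H^2}^2\big)dt\lesssim1 .\tag{7.1}
$$
Moreover, for almost every $t$, the field $w=u$ satisfies
$$
\int\big(\rho\,\partial_tw+\rho Gw+\nabla_Mw-\operatorname{div}(2\eta Ew)\big)\cdot\zeta=\int\tilde f\cdot\zeta\qquad(\zeta\in\mathbf H).\tag{7.2}
$$

*Proof.* Choose $\tau>0$ such that $u(\tau)\in\mathbf V$ and (2.3) holds at $\tau$ for all test fields. Almost every $\tau$ has these properties. Regard $\rho,\eta,M,\tilde f$ as given. By Proposition 5.1, $M\in L^4(I;L^4)$.

*Step 1: a strong solution of the linear problem.* We solve (7.2) with $w(\tau)=u(\tau)$ in the space
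$$\mathbb W=H^1(I;\mathbf H)\cap L^2(I;H^2)\cap C(I;\mathbf V).$$
Fix $t_0\in I$, and give $\mathbf H$ the inner product $\int\rho\,w\cdot\zeta$ at time $t_0$. The form $\mathfrak a$ at time $t_0$ defines a positive self-adjoint operator on this space, with domain $\mathbf V\cap H^2$ by Lemma 3.2(iv). The associated autonomous parabolic problem has maximal $L^2$ regularity for initial values in $\mathbf V$. Its constant is independent of $t_0\in I$ and of the length of the time interval.

In $\mathbf H'$, the left side of (7.2) differs from that of the autonomous problem by at most
$$C_\tau\Big[\big(|t-t_0|+\|\varphi(t)-\varphi(t_0)\|_\infty\big)\big(\|\partial_tw\|+\|w\|_{H^2}\big)+\|w\|_{H^1}+\|M\|_4\|\nabla w\|_4\Big].$$
The function $\varphi$ is uniformly continuous, $M\in L^4(I;L^4)$, and $\|\nabla w\|_{L^4L^4}\lesssim\|w\|_{\mathbb W}$. So the $L^2$ norm in time of this expression is an arbitrarily small multiple of $\|w\|_{\mathbb W}$ on short intervals whose length is independent of $t_0$. The contraction principle, applied finitely many times, gives $w\in\mathbb W$.

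*Step 2: $w=u$.* Since $\partial_t\rho+\operatorname{div}M=0$, the field $w$ satisfies the same conservative linear equation as $u$. Apply Proposition 6.1 to $e=u-w$, with $\xi=0$ and $\mathcal G(\zeta)=\int\rho\,e\cdot\nabla_u\zeta$. We have
$$|\mathcal G(\psi)|\le C\|e\|\|u\|_4\|\nabla\psi\|_4\le\epsilon(\|e\|^2+\|\psi\|_{H^2}^2)+C_\epsilon\|u\|_4^4Y.$$
Since $\lambda$ is bounded on $I$ and $Y(\tau)=0$, Gronwall's lemma gives $Y=0$. Hence $e=0$.

*Step 3: the weighted estimate.* Let $\mathcal E=1+\int\eta|Eu|^2$, which belongs to $L^1(0,T)$ and controls $\|u\|_{H^1}^2$. Mollification in time justifies
$$\mathcal E'=-\int\operatorname{div}(2\eta Eu)\cdot\partial_tu+\int\partial_t\eta\,|Eu|^2+O(\mathcal E).$$
Test (7.2) with $\partial_tu$, and add a small multiple of the square of the estimate in Lemma 3.2(iv). This gives
$$\mathcal E'+c\big(\|\partial_tu\|^2+\|u\|_{H^2}^2\big)\lesssim N\mathcal E+\|\tilde f\|^2+\|\nabla_Mu\|^2+\|\partial_t\varphi\|\|\nabla u\|_4^2 .$$
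As $\|u\|\lesssim1$, (3.1) gives
$$\|\nabla_Mu\|^2\lesssim(\mathcal E+\|J\|_\infty^2)\|u\|_{H^2},\qquad\|\nabla u\|_4^2\lesssim\|u\|_{H^2}^{3/2}.$$
By (5.1), $\|J\|_\infty^4+\|\partial_t\varphi\|^4+\|\tilde f\|^2\lesssim a^2/t^2$. Young's inequality therefore yields
$$(t^2\mathcal E)'+ct^2\big(\|\partial_tu\|^2+\|u\|_{H^2}^2\big)\le C(\mathcal E+N)\,t^2\mathcal E+2t\mathcal E+Ca^2 .$$
Apply Gronwall's lemma from a sequence of times $\tau\to0$ along which $\tau^2\mathcal E(\tau)\to0$. This proves (7.1). ∎

## 8. Uniqueness and stability

Take two weak solutions with equal means, and let $d_0$ be the distance between their data as in Theorem 2.2(c). Use the notation $N,z,\Xi,X,Z$ of Section 5. Let $a_1,a_2$ be the functions defined there for the two solutions. In this section put
$$
\begin{gathered}
a=a_1+a_2+t\big(\|u_1\|_{H^2}+\|u_2\|_{H^2}\big),\qquad\omega=(a/t)^{1/2},\\ U=1+\|u_1\|_{H^1}+\|u_2\|_{H^1}.
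\end{gathered}
$$
By (7.1), $\|a\|_{L^2(0,T)}\lesssim1$ and $tU\lesssim1$. By (3.1), (3.3) and (5.1), for $i=1,2$,
$$
\begin{gathered}
U+N+\|\tilde f_i\|+\|u_i\|_4^2+\|\nabla\varphi_i\|_4^2\lesssim a,\\ U+N^{1/2}+\|\nabla\mu_i\|_\infty+\|\partial_t\varphi_i\|\lesssim\omega .
\end{gathered}\tag{8.1}
$$

### Step 1. The flux difference is almost a time derivative

On each $I$, the field $\Xi$ is bounded in $H^2$. By the differentiation rule it is absolutely continuous in $L^2$. Define
$$R=\delta J-\kappa\,\partial_t\Xi .$$
Then $R=-\kappa(m_1\nabla q+\Theta)$, where
$$q=\delta\mu+\partial_tz,\qquad\Theta=\delta m\,\nabla\mu_2+(\partial_tm_1-m_1G)\nabla z .$$
Differentiating $\operatorname{div}\Xi=-\delta\varphi$ and using (2.2) gives
$$\operatorname{div}(m_1\nabla q+\Theta)=\operatorname{div}\delta(\varphi u).$$
Testing with $q$ shows that $\|\nabla q\|\lesssim\|\Theta\|+\|\delta(\varphi u)\|$. Hence
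$$
\|R\|\lesssim\|\delta u\|+\|\delta\varphi\,u_2\|+\omega\big(\|\delta\varphi\|+\|\nabla z\|_\infty\big).\tag{8.2}
$$

### Step 2. The corrected momentum difference

For a vector field $y$ let
$$\mathfrak c(y;\zeta)=\int\big(u_2\cdot\nabla_y\zeta-By\cdot\zeta\big).$$
In the difference of the two equations (2.3), the terms containing $J$ add up to $\int\delta u\cdot\nabla_{J_1}\zeta+\mathfrak c(\delta J;\zeta)$. We therefore define
$$
\ell(\zeta)=\int\delta(\rho u)\cdot\zeta-\kappa\,\mathfrak c(\Xi;\zeta).\tag{8.3}
$$
Since $\kappa\operatorname{div}\Xi=-\delta\rho$, integration by parts gives
$$\ell(\zeta)=\int(\rho_1\delta u+\xi)\cdot\zeta,\qquad\xi=\kappa(\nabla_\Xi u_2+B\Xi)\in L^\infty(I;L^2).$$

The functional $\ell$ is absolutely continuous on $I$ with values in $\mathbf V'$. For the first term in (8.3) this follows from (2.3) and $u_i,M_i\in L^4(I;L^4)$. For the second, note that $u_2\in H^1(I;L^2)\cap L^2(I;L^\infty)$ and that $\Xi$ is bounded. Also $\Xi\in H^1(I;L^2)$, by the differentiation rule and $\delta\varphi\in H^1(I;H^{-1})$.

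Differentiate (8.3), using (3.4) for the capillary force. We find that Proposition 6.1 applies with the coefficients of the first solution, with $w=\delta u$, and with
$$
\begin{aligned}
\mathcal G(\zeta)={}&\mathfrak c(R;\zeta)+\int\delta\big(\rho u\otimes u+\nabla\varphi\otimes\nabla\varphi\big):\nabla\zeta-\int2\delta\eta\,(Eu_2+S):E\zeta\\
&-\int\delta\big(\rho(Du+A)\big)\cdot\zeta+\mathcal G_0(\zeta)-\kappa\int\partial_tu_2\cdot\nabla_\Xi\zeta .
\end{aligned}\tag{8.4}
$$
The term $\mathcal G_0$ collects the time derivatives of $g$, of its Christoffel symbols and of $B$ in $\mathfrak c$. It satisfies $|\mathcal G_0(\zeta)|\lesssim\|\Xi\|_\infty\|\zeta\|_{H^1}$. Let $\psi$ and $Y$ be as in Proposition 6.1.

### Step 3. The differential inequality

Put
$$
\begin{gathered}
\mathcal A=a^2(Y+X/t),\qquad\mathcal D=\|\delta u\|^2+\|\psi\|_{H^2}^2+Z/t,\\
\mathcal B=(\mathcal A+\mathcal D)^{1/2},\qquad\mathcal S=\mathcal A^{1/4}\mathcal B^{1/2}.
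\end{gathered}
$$
Then $\mathcal A^{1/2}\le\mathcal S\le\mathcal B$ and $\mathcal{SB}\le\epsilon\mathcal D+C_\epsilon\mathcal A$. We show that the last three terms in (6.1) are $O(\mathcal{SB})$.

Observe that $\omega(XZ)^{1/4}=(a^2X/t)^{1/4}(Z/t)^{1/4}$. Hence (3.1) and (5.3) give
$$
\begin{gathered}
aY^{1/2}+a^{1/2}\|\nabla\psi\|_4+\omega\big(\|\delta\varphi\|+\|\nabla z\|_\infty+\|\Xi\|_\infty\big)\lesssim\mathcal S,\\
\|\delta\varphi\|_{H^1}+\|\nabla\Xi\|_4\lesssim t^{1/2}\mathcal B .
\end{gathered}\tag{8.5}
$$
In particular,
$$\|\delta\varphi\,u_2\|\le\|\delta\varphi\|_4\|u_2\|_4\lesssim(tU)^{1/2}\mathcal B\lesssim\mathcal B.$$
By (8.2), $\|R\|\lesssim\mathcal B$. The following bounds use (8.1), (8.5) and $\omega t^{1/2}=a^{1/2}$.

*The corrector.* We have $\|\xi\|\lesssim U\|\Xi\|_\infty$, and $U$ is bounded by multiples of both $\omega$ and $a$. Hence
$$\|\xi\|^2\lesssim\mathcal S^2,\qquad\|\xi\|\|J_1\|_\infty Y^{1/2}\lesssim(\omega\|\Xi\|_\infty)(aY^{1/2})\lesssim\mathcal S^2 .$$

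*The remainder $R$.*
$$|\mathfrak c(R;\psi)|\lesssim\|R\|\big(\|u_2\|_4\|\nabla\psi\|_4+Y^{1/2}\big)\lesssim\mathcal{SB}.$$

*Convection and capillarity.* Write
$$\delta(\rho u\otimes u)=\rho_1\delta u\otimes u_1+\rho_1u_2\otimes\delta u+\delta\rho\,u_2\otimes u_2.$$
The second term of $\mathcal G(\psi)$ is then bounded by
$$C\big(\|\delta u\|+\|\delta\varphi\,u_2\|+\|\nabla\delta\varphi\|\big)\,a^{1/2}\|\nabla\psi\|_4\lesssim\mathcal{SB}.$$

*The viscosity difference.* The third term is bounded by
$$C\|\delta\varphi\|_4\,U\|\nabla\psi\|_4\lesssim\mathcal B\,t^{1/2}\omega\|\nabla\psi\|_4\lesssim\mathcal{SB}.$$

*Lower-order terms.* The fourth and fifth terms are bounded by
$$C\big(\|\delta u\|+\|\delta\varphi\,u_2\|+\|\delta\varphi\|+\|\Xi\|_\infty\big)Y^{1/2}\lesssim\mathcal{SB}.$$

*The term containing $\partial_tu_2$.* Here we use the equation for $u_2$. Let $y=\nabla_\Xi\psi$ and $\zeta=\Pi_2(y/\rho_2)$, where $\Pi_2$ is the projection of Lemma 3.2(iii) for $\rho_2$. That lemma gives
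$$\|\zeta\|\lesssim\|y\|,\qquad\|\zeta\|_{H^1}\lesssim\|y\|_{H^1}+N^{1/2}\|y\|.$$
Since $\partial_tu_2\in\mathbf H$, equation (7.2) gives
$$\int\partial_tu_2\cdot y=\int\rho_2\partial_tu_2\cdot\zeta=\int\big(\tilde f_2-\rho_2Gu_2-\nabla_{M_2}u_2\big)\cdot\zeta-\int2\eta_2Eu_2:E\zeta .$$
The part $\rho_2u_2$ of $M_2$ contributes at most $CU^{3/2}\|\zeta\|_4\lesssim U^2\|\zeta\|+U\|\zeta\|_{H^1}$. Therefore
$$
\begin{aligned}
\Big|\int\partial_tu_2\cdot y\Big|&\lesssim\big(\|\tilde f_2\|+U\|J_2\|_\infty+U^2+UN^{1/2}\big)\|y\|+U\|y\|_{H^1}\\
&\lesssim a\omega\|\Xi\|_\infty Y^{1/2}+\omega\|\Xi\|_\infty\|\psi\|_{H^2}+\omega\|\nabla\Xi\|_4\|\nabla\psi\|_4\\&\lesssim\mathcal{SB}.
\end{aligned}
$$

Proposition 6.1 now yields
$$Y'+c\big(\|\delta u\|^2+\|\psi\|_{H^2}^2\big)\le Ca_1\lambda Y+C\mathcal{SB}.$$
Next divide (5.4) by $t$, and use $C\|\delta u\|X^{1/2}/t\le X/t^2+C_0\|\delta u\|^2$. This gives
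$$(X/t)'+Z/t\le C\mathcal A+C_0\|\delta u\|^2 .$$
Fix $\sigma>0$ with $\sigma C_0\le c/2$, and set $\mathcal L=Y+\sigma X/t$. Adding the two inequalities with these weights and using $\mathcal{SB}\le\epsilon\mathcal D+C_\epsilon\mathcal A$, we obtain
$$
\mathcal L'+c\,\mathcal D\le C_1(a^2+a_1\lambda)\mathcal L\qquad\text{a.e. on }(0,T).\tag{8.6}
$$

### Step 4. The initial layer

We have $\int_s^T\lambda^2\,dt\le L(s)^2$. Given $\epsilon>0$, choose $\tau\in(0,T)$ with $C_1\|a_1\|_{L^2(0,\tau)}\le\epsilon$. The Cauchy–Schwarz inequality then gives, for all $s\in(0,T]$,
$$C_1\int_s^Ta_1\lambda\,dt\le\epsilon L(s)+C_1\|a_1\|_{L^2(0,T)}L(\tau).$$
Gronwall's lemma applied to (8.6) therefore gives
$$
\sup_{[s,T]}\mathcal L+\int_s^T\mathcal D\,dt\le C_\epsilon\,s^{-\epsilon}\mathcal L(s).\tag{8.7}
$$
The constant $C_\epsilon$ depends on the first solution. It depends on the second only through a bound for its data and its norms in Definition 2.1.

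We claim that
$$
\mathcal L(s)\lesssim s^{1/2}\qquad\text{whenever }s>0\text{ and }d_0\le s\le T.\tag{8.8}
$$
Since $\|\delta u\|\lesssim1$, (5.5) gives $X(s)\lesssim s^2$. By (5.3) and $N\lesssim s^{-1/2}$,
$$\|\Xi(s)\|_\infty^2\lesssim X^{1/2}\big(\|\nabla\delta\varphi\|+NX^{1/2}\big)\lesssim s .$$
By (2.3) and (8.1), the change of each momentum functional $\int\rho_iu_i\cdot(\,\cdot\,)$ between times $0$ and $s$ has $\mathbf V'$ norm at most
$$C\int_0^s(\omega+a)\,dt\lesssim\|a\|_{L^2(0,T)}^{1/2}\Big(\int_0^st^{-2/3}dt\Big)^{3/4}+s^{1/2}\lesssim s^{1/4}.$$
Now (8.3) gives
$$Y(s)^{1/2}\lesssim d_0+s^{1/4}+\|\Xi(s)\|_\infty\lesssim s^{1/4}.$$
This proves (8.8) for almost every $s$. It then holds for every $s$, because $\mathcal L$ is continuous on $(0,T]$.

Combining (8.7) and (8.8),
$$
\sup_{[s,T]}\mathcal L+\int_s^T\mathcal D\,dt\le C_\epsilon\,s^{1/2-\epsilon}\qquad(s>0,\ d_0\le s<T).\tag{8.9}
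$$

**Proof of Theorem 2.2(a).** Existence was proved in Section 4.3. If $d_0=0$, take $\epsilon=1/4$ and let $s\to0$ in (8.9). Then $\mathcal D=0$ almost everywhere, so $u_1=u_2$ and $\varphi_1=\varphi_2$. Equation (2.2) gives $\nabla\mu_1=\nabla\mu_2$. For the logarithmic potential $\partial F_1$ is single-valued, so $\mu_1=\mu_2$. ∎

**Proof of Theorem 2.2(c).** By uniqueness, Section 4.3 and (3.3), the norms of the second solution are bounded in terms of $K$. The estimate is therefore trivial if $d_0\ge T$.

If $0<d_0<T$, use (8.9) with $s=d_0$ and $\epsilon=\frac12-2\gamma$. This gives the asserted bound on $[d_0,T]$. On $[0,d_0]$, (5.5) gives $\|\delta\varphi\|_{H^{-1}}\lesssim d_0$, and
$$\int_0^{d_0}\big(\|\delta u\|^2+\|\delta\varphi\|_{H^1}^2\big)dt\lesssim d_0 .\qquad∎$$

## 9. Proof of Theorem 2.2(b)

The weighted bounds follow from (3.3) and Propositions 4.1, 5.1 and 7.1. They imply that $(u,\varphi)$ is continuous on $(0,T]$ with values in $L^2\times H^1$.

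*Continuity at $t=0$.* By uniqueness, $(u,\varphi)$ is the limit of the scheme in Section 4.3. Summing (4.2) and (4.6) gives $e_k\le e_0+Ct_k$ and $\mathcal K_k\le\mathcal K_0+Ct_k^{1/2}$. These inequalities pass to the limit for almost every $t$, and then hold for every $t>0$ by continuity.

As $t\to0$ we have $\varphi(t)\to\varphi_0$ in $L^2$, so $\int F_1(\varphi(t))\to\int F_1(\varphi_0)$. Hence
$$\limsup_{t\to0}\|\nabla\varphi(t)\|\le\|\nabla\varphi_0\|,\qquad\limsup_{t\to0}\int\rho|u|^2\le\int\rho(\varphi_0)|u_0|^2 .$$
The first inequality gives $\varphi(t)\to\varphi_0$ in $H^1$. By (2.3) and density, $\int\rho u\cdot u_0\to\int\rho(\varphi_0)|u_0|^2$. The second inequality then gives $\int\rho|u-u_0|^2\to0$.

*Separation.* Let $F_1$ be logarithmic and let $\tau>0$. Lemma 3.1 and (3.1) give $\|\beta\|_p\le C_\tau\sqrt p$ for all $p\ge2$ and almost every $t\ge\tau$. Expanding the exponential in its power series, we get
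$$\int(1-|\varphi|)^{-3}\le\int e^{6|\beta|/\theta}\le C_\tau .$$
Also $\|\nabla\varphi\|_\infty\le C_\tau$.

Suppose that $1-|\varphi(t,x)|\le r$ for some point $x$ and some small $r>0$. Then $1-|\varphi(t,\cdot)|\le C_\tau r$ on the ball of radius $r$ about $x$, so the first integral is at least $c_\tau/r$. Thus $r$ is bounded below by a positive constant depending on $\tau$. Since $\varphi$ is continuous on $[\tau,T]\times\Sigma$, the bound holds at every time $t\ge\tau$. ∎
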